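\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{{}_2F_1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\varGamma}
\newcommand{\eop}{\hfill $\Box$ \par\medskip}

\title{\bf On Iwasaki's Arithmetic Constraints \\ for Hypergeometric Summations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $\F(pw+a,qw+b;rw;x)$, with real data, $0<p,q<r$ and $|x|<1$, satisfies a first-order recurrence in $w$ with rational coefficients and has infinitely many poles. Iwasaki proved that it is then a gamma product with an explicit exponential factor, that $r$ is an integer, and that $p$ and $q$ are both integers or both half-integers, subject to parity conditions. We give a short proof of the whole statement. It compares consecutive values and consecutive residues on the real axis, and uses no saddle points, no Diophantine approximation and no geometry of curves. It also shows that $x>1/2$.
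\end{abstract}

\section{Introduction} \label{sec:intro}

Write $\F(\alpha,\beta;\gamma;z)$ for the hypergeometric series of Gauss and $\D$ for the open unit disk. The regularized series
\begin{equation} \label{eqn:reg}
\frac{\F(\alpha,\beta;\gamma;z)}{\G(\gamma)}
=\sum_{k=0}^{\infty}\frac{(\alpha)_k(\beta)_k}{\G(\gamma+k)\,k!}\,z^k,
\qquad (\alpha)_k:=\alpha(\alpha+1)\cdots(\alpha+k-1),
\end{equation}
is holomorphic on $\C^3\times\D$. To a real parameter $\lambda=(p,q,r;a,b;x)$ with $r>0$ and $-1<x<1$ we attach the function
\[
f(w):=\F(pw+a,\,qw+b;\,rw;\,x).
\]
It is $\G(rw)$ times an entire function, so its poles are simple and lie in $r^{-1}\Z_{\le0}$.

We call $\lambda$ a {\sl solution} if $R(w):=f(w+1)/f(w)$ is a rational function. A solution is {\sl non-elementary} if $f$ has infinitely many poles, which in particular requires $x\ne0$. For a solution we may write
\begin{equation} \label{eqn:canonical}
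R(w)=\frac{S(w+1)}{S(w)}\cdot d\cdot
\frac{(w+u_1)\cdots(w+u_m)}{(w+v_1)\cdots(w+v_n)}
\end{equation}
with $S\in\C(w)^{\times}$, $d\in\C^{\times}$ and $u_i,v_j\in\C$. This expression is {\sl canonical} if no difference $u_i-v_j$ is an integer. A canonical expression always exists: if $u_i-v_j\in\Z$, delete this pair and multiply $S$ by the rational function $\G(w+u_i)/\G(w+v_j)$. Relation \eqref{eqn:canonical} holds whenever $f$ has a {\sl gamma product formula}
\begin{equation} \label{eqn:gpf}
f(w)=S(w)\cdot d^w\cdot
\frac{\G(w+u_1)\cdots\G(w+u_m)}{\G(w+v_1)\cdots\G(w+v_n)}.
\end{equation}

\begin{problem} \label{prob:main}
Is every solution given by a gamma product formula, and what does being a solution force on $\lambda$?
\end{problem}

Many formulas \eqref{eqn:gpf} are known. Ebisu \cite{Ebisu} derived a long list from contiguous relations, a method that presupposes $p,q,r\in\Z$. Iwasaki \cite{I1,I2} took up Problem \ref{prob:main} with no arithmetic assumption, in the cross-shaped region
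\begin{equation} \label{eqn:cross}
0<p<r \quad\mbox{or}\quad 0<q<r; \qquad a,b\in\R; \qquad -1<x<1,
\end{equation}
and in its central square
\begin{equation} \label{eqn:square}
0<p<r \quad\mbox{and}\quad 0<q<r; \qquad a,b\in\R; \qquad -1<x<1.
\end{equation}
His main theorem says that, for non-elementary solutions in the square, the integrality of $p,q,r$ is forced up to a factor of two. His sequel \cite{I3}, and his paper with Kusakabe \cite{IK} on the boundary of the square, take the integrality results of \cite{I2} as their starting point. Beukers and Forsg{\aa}rd \cite{BF} obtain gamma products from estimates on vertical strips and determine $d$ algebraically. They assume from the outset that $p,q,r$ are integers and that the recurrence comes from contiguous relations.

The purpose of this article is to give a simpler proof of Iwasaki's theorem. Statement numbers and comparisons of proofs refer to the arXiv text \cite{I1}; we have not examined the proofs in the journal version \cite{I2}. No result of either paper is assumed.

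\section{Main Results} \label{sec:results}

The three theorems below are Theorems 2.3, 2.4 and 2.7 of \cite{I1}, the last in the form of Proposition 11.2 there. The only added assertion is the inequality $x>1/2$. The main theorem is Theorem \ref{thm:integer}, for which Theorem \ref{thm:gpf} supplies the notation.

\subsection{Arithmetic Constraints}

\begin{theorem} \label{thm:gpf}
Let $\lambda$ be a solution in region \eqref{eqn:cross}, with canonical expression \eqref{eqn:canonical}. Then $m=n$, $d>0$, and \eqref{eqn:gpf} holds once $S$ is multiplied by a suitable nonzero constant. If $\lambda$ is non-elementary, then $r\in\Z$, $1\le m\le r$, and the numbers $s_i:=ru_i$ are integers, no two of which are congruent modulo $r$.
\end{theorem}

\begin{theorem} \label{thm:integer}
Let $\lambda$ be a non-elementary solution in region \eqref{eqn:square}, with canonical expression \eqref{eqn:canonical}. Put $\alpha_i:=pu_i-a$ and $\beta_i:=qu_i-b$. Then $\alpha_i,\beta_i\in\R\setminus\Z$ for $i=1,\dots,m$, and one of the following holds.
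\begin{enumerate}
\item[$(\mathrm{A})$] $p,q\in\Z$ and $p+q+r$ is even.
\item[$(\mathrm{B})$] $p,q\in\frac12+\Z$ and $\alpha_i-(-1)^{p+q+r}\beta_i\in\frac12+\Z$ for every $i$.
\end{enumerate}
Moreover $x>1/2$ and
\begin{equation} \label{eqn:d}
d=\frac{r^r}{\sqrt{p^p\,q^q\,(r-p)^{r-p}\,(r-q)^{r-q}\,x^r\,(1-x)^{p+q-r}}}.
\end{equation}
\end{theorem}

We keep Iwasaki's plan, which is to compare $f$ with a gamma product and then to look at its residues in two ways. Three changes make it short.

First, we never find the asymptotic form of a function, only the limit of $\varphi(w+s)/\varphi(w)$ as $w\to+\infty$. For Euler's integral this limit follows from positivity (\S\ref{sec:rate}), and it is enough to prove Theorem \ref{thm:gpf} (\S\ref{sec:gpf}). This replaces the steepest descent on a half-plane and the Liouville argument of \cite[\S\S3, 5]{I1}.

Secondly, the ratio of two consecutive residues is a value of $R$, while each residue is exactly a product of two sines and of factors covered by \S\ref{sec:rate}. This replaces the two asymptotic evaluations of the residues in \cite[\S7]{I1}.

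Thirdly, the product of sines is kept with its sign. In \cite[\S\S8--10]{I1} its absolute value is studied by Kronecker's theorem and by level curves, which leaves seven cases to be sifted by parity. With its sign it is a trigonometric polynomial, and taking mean values leads directly to (A) and (B) (\S\ref{sec:sine}). Theorem \ref{thm:integer} is then proved in \S\ref{sec:res}.

\subsection{Contiguous Relations}

Put $\tilde f(w):=\F(pw+a+1,qw+b+1;rw+1;x)$. When $p,q,r\in\Z$, the contiguous relations of Gauss give an identity
\begin{equation} \label{eqn:three}
f(w+1)=R_0(w)f(w)+Q(w)\tilde f(w), \qquad R_0,Q\in\C(w).
\end{equation}
One says that $\lambda$ {\sl comes from contiguous relations} if $Q=0$.

\begin{theorem} \label{thm:contig}
A non-elementary solution in region \eqref{eqn:cross} with $p,q,r\in\Z$ comes from contiguous relations.
\end{theorem}

This applies to every solution of type (A). It also applies to the double $(2p,2q,2r;a,b;x)$ of every solution of type (B), whose function is $f(2w)$. The proof is in \S\ref{sec:contig}.

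\section{Ratio Limits for Euler's Integral} \label{sec:rate}

Let $\varphi(w)$ be defined and nonzero for all large real $w$. We say that $\varphi$ has {\sl rate} $c>0$ if
\[
\lim_{w\to+\infty}\frac{\varphi(w+s)}{\varphi(w)}=c^s \qquad\mbox{for every } s>0.
\]
The rate of a product or quotient is the product or quotient of the rates. The function $c^w$ has rate $c$, and nonzero rational functions have rate $1$. So does $\G(w+u)/\G(w+v)$ for any $u,v\in\C$, being asymptotic to $w^{u-v}$ \cite[\S1.4]{AAR}.

Fix $r>0$ and $-1<x<1$. For $0<p<r$ and $q\in\R$ put
\begin{gather*}
\Phi(t):=t^p(1-t)^{r-p}(1-xt)^{-q}, \\
\kappa_p:=\max_{0\le t\le1}t^p(1-t)^{r-p}=\frac{p^p(r-p)^{r-p}}{r^r}<1,
\qquad
\delta(p,q):=\frac{1}{\kappa_p}\max_{0\le t\le1}\Phi(t).
\end{gather*}
Let $B(\cdot,\cdot)$ denote the beta function.

\begin{lemma} \label{lem:rate}
Let $0<p<r$ and $q,a,b,c\in\R$. The functions
\[
B(pw+a,\,(r-p)w+c-a) \qquad\mbox{and}\qquad \F(pw+a,\,qw+b;\,rw+c;\,x)
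\]
are positive for large $w$ and have rates $\kappa_p$ and $\delta(p,q)$ respectively.
\end{lemma}

{\it Proof}. Consider
\[
I(w):=\int_0^1\Phi(t)^w\eta(t)\,dt, \qquad
\eta(t):=t^{a-1}(1-t)^{c-a-1}(1-xt)^{-b},
\]
and fix $w_0$ so large that $I(w_0)<\infty$. Let $\|\cdot\|_\nu$ be the $L^\nu$-norm for the probability measure $\Phi^{w_0}\eta\,dt/I(w_0)$, so that $I(w_0+\nu)=I(w_0)\|\Phi\|_\nu^\nu$. This measure has positive density on $(0,1)$, so $\|\Phi\|_\nu$ increases to $\max\Phi$ as $\nu\to\infty$. Since
\[
\|\Phi\|_\nu^s\le\frac{\|\Phi\|_{\nu+s}^{\nu+s}}{\|\Phi\|_\nu^\nu}
=\frac{I(w_0+\nu+s)}{I(w_0+\nu)}\le(\max\Phi)^s,
\]
the function $I$ has rate $\max\Phi$. The first function in the lemma is the case $x=0$ of $I$. By Euler's integral representation \cite[Theorem 2.2.1]{AAR}, the second is $I$ divided by the first. \eop

\section{From the Recurrence to the Gamma Product} \label{sec:gpf}

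A ratio limit singles out one solution of a first-order recurrence. This is the familiar principle behind Gauss's limit formula and the Bohr--Mollerup theorem for $\G$ \cite{Artin}. The count of poles that follows it is Iwasaki's \cite[Proposition 6.2]{I1}.

\medskip
{\it Proof of Theorem \ref{thm:gpf}}. Exchanging $(p,a)$ with $(q,b)$ does not change $f$, so assume $0<p<r$. As $w\to+\infty$ we have $R(w)\to\delta(p,q)>0$ by Lemma \ref{lem:rate}, and $R(w)\sim d\,w^{m-n}$ by \eqref{eqn:canonical}. Hence
\begin{equation} \label{eqn:d=delta}
m=n, \qquad d=R(\infty)=\delta(p,q).
\end{equation}
The right-hand side $g$ of \eqref{eqn:gpf} therefore has the same rate as $f$. It also satisfies the same recurrence, so $h:=f/g$ has rate $1$ and period $1$. For large real $w$ and any $s>0$,
\[
\frac{h(w+s)}{h(w)}=\frac{h(w+k+s)}{h(w+k)}\longrightarrow1 \qquad (\Z\ni k\to+\infty).
\]
Thus the meromorphic function $h$ is a nonzero constant on a half-line, and so everywhere. Absorbing it into $S$ gives \eqref{eqn:gpf}.

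If $f$ has infinitely many poles, then $m\ge1$. Since \eqref{eqn:canonical} is canonical, for all large integers $k$ the point $-u_i-k$ is a pole of $f$ of order $\#\{l:u_l-u_i\in\Z\}$. The poles of $f$ are simple, so the $u_i$ are distinct modulo $1$. The poles lie in $r^{-1}\Z$, so $r(u_i+k)\in\Z$ for all large $k$. It follows that $r$ and $s_i=ru_i$ are integers and that the $s_i$ are distinct modulo $r$. In particular $m\le r$. \eop

\section{Mean Values of the Sine-Sine} \label{sec:sine}

The {\sl mean} of a sequence $(z_k)$ is $\lim_{N\to\infty}N^{-1}\sum_{k=1}^Nz_k$. A sequence tending to zero has mean zero, and so does $\zeta^k$ when $|\zeta|=1$ and $\zeta\ne1$. The next proof begins with the standard recovery of the coefficients of a trigonometric polynomial by taking means.

\begin{lemma} \label{lem:sine}
Let $r\in\Z$ and $p,q,\alpha,\beta\in\R$, and put
\[
\sigma_k:=(-1)^{rk}\sin\pi(pk+\alpha)\,\sin\pi(qk+\beta).
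\]
Suppose that $\sigma_k\ne0$ for all large integers $k$ and that $\sigma_{k+1}/\sigma_k\to\omega$ as $k\to+\infty$. Then $|\omega|=1$ and $\alpha,\beta\notin\Z$. If $\omega=1$, then $(\mathrm{A})$ or $(\mathrm{B})$ holds, with $\alpha,\beta$ in place of $\alpha_i,\beta_i$.
\end{lemma}

{\it Proof}. Expand $\sigma_k=\sum_lc_l\zeta_l^k$ $(k\in\Z)$ as a nonempty finite sum, with distinct $\zeta_l$ of modulus $1$ and with $c_l\ne0$. Since $|\sigma_k|\le1$,
\[
\sum_lc_l(\zeta_l-\omega)\zeta_l^k=\sigma_{k+1}-\omega\sigma_k\longrightarrow0.
\]
Multiplying by $\zeta_j^{-k}$ and taking the mean gives $\zeta_j=\omega$ for each $j$. Hence $|\omega|=1$ and $\sigma_k=\sigma_0\omega^k$. In particular $\sigma_0\ne0$, that is, $\alpha,\beta\notin\Z$.

Now let $\omega=1$, and put $\theta_\pm:=r+p\pm q$ and $\phi_\pm:=\alpha\pm\beta$. Then
\[
\cos\pi(\theta_-k+\phi_-)-\cos\pi(\theta_+k+\phi_+)=2\sigma_k=2\sigma_0\ne0
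\qquad(k\in\Z).
\]
A sequence $\cos\pi(\theta k+\phi)$ is constant if $\theta\in2\Z$, and has mean zero otherwise. So at least one of $\theta_\pm$ lies in $2\Z$. Its cosine is constant, and therefore both cosines are.

If both $\theta_\pm$ lie in $2\Z$, then $2q=\theta_+-\theta_-$ and $2p=\theta_++\theta_--2r$ are even, which gives (A). If one of them, $\theta$, does not, then its cosine is constant with mean zero, and so vanishes identically. Taking $k=0,1$ shows that its phase $\phi$ lies in $\frac12+\Z$ and that $\theta$ is an integer, necessarily odd. Then $2p$ and $2q$ are odd. Finally $\phi=\phi_-$ if $\theta_+=p+q+r$ is even, and $\phi=\phi_+$ if it is odd. This is (B). \eop

\section{Ratios of Consecutive Residues} \label{sec:res}

In this section $\lambda$ lies in region \eqref{eqn:square} and $x\ne0$.

\begin{lemma} \label{lem:res}
There is a function $M$ of rate $\kappa_p\kappa_q\,\delta(r-p,r-q)$ such that, for all large $y\in r^{-1}\Z$,
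\[
\underset{w=-y}{\mathrm{Res}}\,f(w)=(-x)^{ry}\,\sin\pi(py-a)\,\sin\pi(qy-b)\,M(y).
\]
\end{lemma}

{\it Proof}. Put $j:=ry$, $\alpha:=a-py$ and $\beta:=b-qy$. The residue of $\G(rw)$ at $w=-y$ is $(-1)^j/(r\,j!)$, and for $\gamma=-j$ the series \eqref{eqn:reg} starts at $k=j+1$. This gives the classical formula, also used in \cite[Lemma 4.1]{I1},
\[
\underset{w=-y}{\mathrm{Res}}\,f(w)
=\frac{(-1)^j}{r\,j!}\cdot\frac{(\alpha)_{j+1}(\beta)_{j+1}}{(j+1)!}\,x^{j+1}\,
\F(\alpha+j+1,\beta+j+1;j+2;x).
\]
For large $y$ both $1-\alpha$ and $\alpha+j+1$ are positive, and the reflection formula gives
\[
\frac{(\alpha)_{j+1}}{(j+1)!}=\frac{\G(\alpha+j+1)}{\G(\alpha)\,\G(j+2)}
=\frac{\sin\pi\alpha}{\pi}\,B(1-\alpha,\,\alpha+j+1).
\]
The same holds for $\beta$. The asserted identity follows with
\begin{align*}
M(y):=\frac{x(ry+1)}{\pi^2r}
&\cdot B(py+1-a,\,(r-p)y+1+a)\cdot B(qy+1-b,\,(r-q)y+1+b)\\
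&\cdot\F((r-p)y+1+a,\,(r-q)y+1+b;\,ry+2;\,x).
\end{align*}
By Lemma \ref{lem:rate} the four factors have rates $1$, $\kappa_p$, $\kappa_q$ and $\delta(r-p,r-q)$. \eop

{\it Proof of Theorem \ref{thm:integer}}. By Theorem \ref{thm:gpf}, $r$ and $s_i=ru_i$ are integers, so $\alpha_i$ and $\beta_i$ are real. Recall from \eqref{eqn:d=delta} that $d=\delta(p,q)$, and put $d^*:=\delta(r-p,r-q)$.

Fix $i$, and let $\rho_k$ be the residue of $f$ at $-u_i-k$. For large $k$ this point is a simple pole, so $\rho_k\ne0$. Taking residues in $f(w+1)=R(w)f(w)$ at $w=-u_i-k-1$ gives
\[
\rho_k/\rho_{k+1}=R(-u_i-k-1)\longrightarrow d.
\]
On the other hand, Lemma \ref{lem:res} with $y=u_i+k$ reads
\[
\rho_k=(-x)^{s_i}\,x^{rk}\,M(u_i+k)\,\sigma_k, \qquad
\sigma_k:=(-1)^{rk}\sin\pi(pk+\alpha_i)\,\sin\pi(qk+\beta_i).
\]
Therefore $\sigma_k\ne0$ for large $k$, and
\[
\sigma_{k+1}/\sigma_k\longrightarrow1/L, \qquad L:=\kappa_p\kappa_q\,d\,d^*x^r.
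\]
By Lemma \ref{lem:sine}, $|L|=1$ and $\alpha_i,\beta_i\notin\Z$.

To find the sign of $L$, let $\xi:=\max\{1,(1-x)^{-1}\}$ be the maximum of $(1-xt)^{-1}$ on $[0,1]$. The definition of $\delta$ gives $d\le\xi^q$ and $d^*\le\xi^{r-q}$. As $\kappa_p\kappa_q<1$, we get $1=|L|<(|x|\xi)^r$. But $|x|\xi\le1$ for $-1<x\le1/2$. Hence $x>1/2$, and so $L=1$.

Lemma \ref{lem:sine} now yields (A) or (B). The alternative is the same for all $i$, since it is decided by whether $p\in\Z$. Finally, Euler's transformation \cite[Theorem 2.2.5]{AAR} states that
\[
f(w)=(1-x)^{(r-p-q)w-a-b}\,\F((r-p)w-a,\,(r-q)w-b;\,rw;\,x).
\]
Comparing rates gives $d^*=(1-x)^{p+q-r}d$. Thus $L=1$ becomes
\[
d^2\,\kappa_p\kappa_q\,x^r(1-x)^{p+q-r}=1,
\]
which is \eqref{eqn:d} because $d>0$. \eop

\section{Zeros and Contiguous Relations} \label{sec:contig}

As in \cite[Lemma 11.1]{I1}, the point is that $f$ has infinitely many zeros. We use uniqueness for the hypergeometric equation in place of the explicit Wronskian used there.

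\medskip
{\it Proof of Theorem \ref{thm:contig}}. Put $Y(w,z):=\F(pw+a,qw+b;rw;z)$, so that
\[
Y(w,x)=f(w), \qquad \partial_zY(w,x)=\frac{(pw+a)(qw+b)}{rw}\,\tilde f(w).
\]
Suppose that $Q\ne0$ in \eqref{eqn:three}. Then $\tilde f=(R-R_0)f/Q$, so $\partial_zY(w,x)=T(w)f(w)$ with $T$ rational. By Theorem \ref{thm:gpf}, $f$ vanishes at $-v_1-k$ for all large integers $k$. Choose such a zero $w_0$ that is not a pole of $T$. Then $Y(w,x)$ and $\partial_zY(w,x)$ both tend to $0$ as $w\to w_0$.

The function $Y$ is $\G(rw)$ times a holomorphic function on $\C\times\D$. Let $(w-w_0)^{-e}Y_0(z)$, with $Y_0\not\equiv0$, be the leading term of its Laurent expansion at $w_0$. We have $e\ge0$ because $Y(w,0)=1$, and hence $Y_0(x)=Y_0'(x)=0$. Letting $w\to w_0$ in the hypergeometric equation for $(w-w_0)^eY$ gives
\[
z(1-z)Y_0''+\{\gamma-(\alpha+\beta+1)z\}Y_0'-\alpha\beta\,Y_0=0,
\]
where $(\alpha,\beta,\gamma)=(pw_0+a,qw_0+b,rw_0)$. Since $x\ne0,1$ is an ordinary point of this equation, $Y_0\equiv0$, a contradiction. \eop

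\section{Concluding Discussions} \label{sec:closing}

The equation $L=1$, that is,
\begin{equation} \label{eqn:L}
\kappa_p\kappa_q\,\delta(p,q)\,\delta(r-p,r-q)\,x^r=1,
\end{equation}
has two further consequences for non-elementary solutions in the square. Its left-hand side is strictly increasing in $x\in(0,1)$, so $(p,q,r)$ determines $x$. If $p+q=r$, then $\kappa_p=\kappa_q$ and $d^*=d$, so the left-hand side equals $(\max\Phi)^2x^r$. This is less than $1$, because $\Phi(t)=t^p\{(1-t)/(1-xt)\}^q\le1$. Hence $p+q\ne r$, as found in \cite[Theorem 2.10]{I1} by means of contiguous matrices.

As an illustration, take the solutions with $(p,q,r)=(1,1,4)$ and $x=8/9$ listed in \cite[\S2.2]{I1}. Here $\kappa_1=27/256$, and $\Phi$ attains its maximum $9/64$ at $t=(3-\sqrt3)/4$. Thus $d=4/3$ and $d^*=108$, and \eqref{eqn:L} reads
\[
(27/256)^2\cdot(4/3)\cdot108\cdot(8/9)^4=1.
\]

The classification of elementary solutions and the description of solutions by truncated hypergeometric products, both in \cite{I1}, are separate results that we have neither used nor reproved. Our method needs Euler's integral to converge, with positive integrand, for large $w$. It therefore does not apply as it stands to the region $p,q<0<r$, where Iwasaki \cite[\S2]{I3} asks whether there are solutions with $(p,q,r)\notin\mathbb{Q}^3$.

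\end{document}
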